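# Sharp uniform bounds and weak convergence for nearest neighbor empirical processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The empirical measure of the responses attached to the $k$ nearest neighbors of a point $x\in\mathbb R^d$ is studied with no assumption on the law of the covariates. First, the uniform central limit theorem of Portier (2021) is replaced by a necessary and sufficient condition. Second, a non-asymptotic bound is proved that holds simultaneously over all $x$, all $k$ and any bounded class of functions. Its leading term is $\sigma\sqrt{2\lceil d/2\rceil\log(n/k)/k}$. The factor $\lceil d/2\rceil$ is attained by a fixed distribution, and it drops to $1$ under the usual density assumptions. For Vapnik–Chervonenkis classes of sets and $k\le n/2$, the worst-case expected error is determined up to universal constants.

**Keywords:** concentration inequality, empirical process, nearest neighbors, shallow packing, weak convergence.

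## 1 Introduction

Nearest neighbor methods estimate a conditional law from the observations whose covariates are closest to a query point. Their consistency in integrated risk holds for every covariate distribution (Stone, 1977; Biau and Devroye, 2015). This paper develops their empirical process theory in the same generality.

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be observations in $\mathbb R^d\times S$. Let $N_{n,k}(x)$ index the $k$ covariates closest to $x$ in Euclidean distance, with ties going to the smaller index. The $k$-NN measure $\hat\mu_{n,k,x}=k^{-1}\sum_{i\in N_{n,k}(x)}\delta_{Y_i}$ estimates the law $\mu_x$ of $Y$ given $X=x$. For $g$ in a class $\mathcal G$,

$$(\hat\mu_{n,k,x}-\mu_x)(g)=\frac1k\sum_{i\in N_{n,k}(x)}\{g(Y_i)-\mu_{X_i}(g)\}+\frac1k\sum_{i\in N_{n,k}(x)}(\mu_{X_i}-\mu_x)(g).$$

The second term is a bias, governed by smoothness. We study the first, the *$k$-NN process*.

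Portier (2021) introduced this process and proved two results about it. His Theorem 3 gives weak convergence at a point where the covariate density is positive and continuous, under bracketing and continuity conditions. His Theorem 5 assumes a density bounded above and below on a regular support, and a restricted range of $k$. For a Vapnik–Chervonenkis (VC) class with parameters $(v,A)$, it gives a uniform bound with leading term of order

$$\sigma\sqrt{\kappa\,(d+v)\log\{An/(\sigma\delta)\}/k}.$$

Here $\sigma^2$ bounds the conditional variances, $\kappa$ is a density ratio and $1-\delta$ is the confidence level.

For a single function, uniform bounds appear in Kpotufe (2011), Jiang (2019) and Zamolodtchikov (2026). They rest on a union bound over neighbor sets. The sharpest distribution-free form we know is that of Bettinger, Portier and Saumard (2025, 2026), whose leading term for sub-Gaussian noise is $\sigma\sqrt{2(d+1)\log(n+1)/k}$. At a fixed point, Bugni, Canay and Kim (2026) compare the nearest responses with an i.i.d. sample in total variation, which restricts the growth of $k$.

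We obtain two main results.

- **(i) Weak convergence.** For arbitrary covariates and a locally uniformly square-integrable envelope, Theorem 1 characterizes weak convergence. Under either standard entropy condition, it holds if and only if the local covariances converge uniformly.
- **(ii) Sharp uniform bound.** Theorem 2 replaces $(d+1)\log n$ by $\lceil d/2\rceil\log(n/k)$, for all $k$ at once and all bounded classes. The complexity of the class enters additively. Under Portier's assumptions, Theorem 3 lowers this quantity to $\log(n/k)$. Theorem 4 shows that both constants are exact.

**Outline.** Section 2 fixes notation. Sections 3 and 4 present the two results, and Section 5 proves them. The Appendix states the published tools and proves the lemmas.

## 2 Mathematical background and notation

### 2.1 Probabilistic framework

**(A)** The pairs $(X,Y),(X_i,Y_i)_{i\ge1}$ are i.i.d. with law $P$. The response has a regular conditional distribution $\mu_z$ given $X=z$, of which one version is fixed.

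The law $P_X$ of $X$ is arbitrary, and $S_X$ is its support. Balls $B(x,\tau)$ are closed. The class $\mathcal G$ is countable, which also covers pointwise measurable classes. For $N\subset[n]=\{1,\dots,n\}$, put

$$\xi_g(z,y)=g(y)-\mu_z(g),\qquad \Sigma_N(g)=\sum_{i\in N}\xi_g(X_i,Y_i),\qquad \|\Sigma_N\|_{\mathcal G}=\sup_{g\in\mathcal G}|\Sigma_N(g)|.$$

Throughout, $D=d+1$ and $m=\lceil d/2\rceil=\lfloor D/2\rfloor$. The letters $c,C$ denote positive universal constants that may change from line to line.

### 2.2 Entropy and bounded classes

Covering and bracketing numbers are written $\mathcal N$ and $\mathcal N_{[\,]}$. A class bounded by $1$ is *VC with parameters* $(v,A)$, where $A\ge1$, if $\mathcal N(\mathcal G,L_2(Q),r)\le(A/r)^v$ for all $r\in(0,1)$ and all probability measures $Q$.

The non-asymptotic results use the following assumption.

**(B)** $|g|\le1$ and $\operatorname{Var}_{\mu_z}(g)\le\sigma^2$ for all $g\in\mathcal G$ and all $z$, where $0<\sigma\le1$.

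The size of the class is measured by

$$\phi(k)=\sup_{z_1,\dots,z_k}E\sup_{g\in\mathcal G}\Big|\sum_{i=1}^k\{g(Y_i)-\mu_{z_i}(g)\}\Big|,\qquad Y_i\sim\mu_{z_i}\text{ independent}.$$

Thus $\phi(k)/k$ is the worst expected error at a *single* query point. The function $\phi$ is nondecreasing and subadditive on the integers. We set $\phi(j)=\phi(\lfloor j\rfloor)$ for real $j$.

Assume (B), condition on the covariates, and let $\mathcal C$ be a family of subsets of $[n]$ of size at most $j$. Tool (T1) of the Appendix gives, with probability at least $1-e^{-t}$,

$$\max_{N\in\mathcal C}\|\Sigma_N\|_{\mathcal G}\le2E\max_{N\in\mathcal C}\|\Sigma_N\|_{\mathcal G}+\sigma\sqrt{2jt}+8t.\tag{1}$$

## 3 Weak convergence for arbitrary covariates

### 3.1 Statement of the result

Fix $x\in S_X$, and let $F$ be the distribution function of $\|X-x\|$. If $W$ is uniform on $(0,1)$ and independent of $(X,Y)$, then

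$$V=(1-W)F(\|X-x\|-)+WF(\|X-x\|)$$

is uniform on $(0,1)$. Let $P_u$ be the law of $(X,Y)$ given $V\le u$. This is the conditional law on the ball around $x$ of mass $u$, with its boundary randomized if necessary. Define

$$\Gamma_u(g,h)=P_u(\xi_g\xi_h),\qquad\Gamma_0(g,h)=\mu_x(gh)-\mu_x(g)\mu_x(h),\qquad\rho_u(g,h)^2=\Gamma_u(g-h,g-h)\quad(u\ge0).$$

Let $\hat Z_{n,k}=k^{-1/2}\Sigma_{N_{n,k}(x)}$. Let $Z_{k,u}(g)$ be $k^{-1/2}$ times the sum of $\xi_g$ over $k$ i.i.d. draws from $P_u$. We assume that $\mathcal G$ has an envelope $G$ such that

$$\mu_x(G^2)<\infty,\qquad\lim_{M\to\infty}\limsup_{u\to0}P_u(G^2\mathbf 1_{G>M})=0.\tag{2}$$

The process is then well defined with probability tending to one.

**Theorem 1.** *Under (A) and (2), the following are equivalent.*

*(a) As $k\to\infty$ and $k/n\to0$, $\hat Z_{n,k}$ converges weakly in $\ell^\infty(\mathcal G)$ to a tight centered Gaussian process with covariance $\Gamma_0$.*

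*(b) The space $(\mathcal G,\rho_0)$ is totally bounded,*

$$\lim_{u\to0}\sup_{g,h\in\mathcal G}|\Gamma_u(g,h)-\Gamma_0(g,h)|=0,\tag{3}$$

*and, for every $\varepsilon>0$,*

$$\lim_{\eta\to0}\ \limsup_{k\to\infty,\,u\to0}P\Big(\sup_{\rho_u(g,h)\le\eta}|Z_{k,u}(g)-Z_{k,u}(h)|>\varepsilon\Big)=0.\tag{4}$$

*Moreover, (a) is equivalent to (3) alone if either of the following holds:*

$$\lim_{\eta\to0}\limsup_{u\to0}\int_0^\eta\sqrt{\log\mathcal N_{[\,]}(\mathcal G,L_2(P_u),r)}\,dr=0,\tag{5}$$

$$\int_0^1\sup_Q\sqrt{\log\mathcal N(\mathcal G,L_2(Q),r\|G\|_{L_2(Q)})}\,dr<\infty.\tag{6}$$

### 3.2 Discussion and remarks

**Sketch of the proof.** Given the distance to the next neighbor, the $k$ nearest observations are i.i.d., as observed by Kaufmann and Reiss (1992). Sufficiency then follows from Donsker theory uniform in the underlying law (Sheehy and Wellner, 1992). Necessity uses a thinning argument to pass from a random radius to every fixed one.

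**Comparison with the earlier theorem.** The hypotheses of Portier's Theorem 3 imply (2) and (5). His continuity assumption gives $\Gamma_u\to\Gamma_0$ pointwise, and his total boundedness assumption makes this convergence uniform. His theorem is therefore a special case. Theorem 1 also covers singular covariates, vanishing or unbounded densities, and classes that satisfy (6) but not (5).

**Uniformity in (3) matters.** Let $F_z$ be the conditional distribution function and $\mathcal G=\{\mathbf 1_{(-\infty,y]}\}$. Take $X$ uniform on $[-1,1]$, $x=0$, and $Y$ uniform on $[-|X|,0]$ given $X$. Then $F_z(y)\to F_0(y)$ for every $y$ as $z\to0$, and $\Gamma_0=0$. However, the $\Gamma_u$-variance at $y=-u/2$ is a positive constant, so (a) fails. The pointwise continuity assumed in Corollary 1 of Portier (2021) must thus be strengthened when $F_x$ has atoms.

### 3.3 Application

The next result requires no continuity in the covariate.

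**Corollary 1.** *Let $Y$ be real and $\mathcal G=\{\mathbf 1_{(-\infty,y]}\}$. Under (A), statement (a) holds at $P_X$-almost every $x$ for which $y\mapsto F_x(y)$ is continuous.*

*Proof.* Conditions (2) and (6) hold. Each $P_u$ is a mixture of the conditional laws on an open and a closed ball, whose radius tends to zero with $u$. By the Lebesgue–Besicovitch differentiation theorem, for almost every $x$ we have $P_u|F_X(y)-F_x(y)|\to0$ for all rational $y$. Monotonicity and the continuity of $F_x$ then give $P_u\sup_y|F_X(y)-F_x(y)|\to0$. The supremum in (3) is at most three times this quantity. ∎

## 4 Sharp non-asymptotic bounds

### 4.1 Statement of the results

Define

$$\Delta_{n,k}=\sup_{x\in\mathbb R^d}k^{-1}\|\Sigma_{N_{n,k}(x)}\|_{\mathcal G},$$

and let $\Delta^X_{n,k}$ be the same supremum over $x\in S_X$.

**Theorem 2.** *Assume (A) and (B), and choose $(\phi_*,w_0)$ in either of two ways:*

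*(i) $\phi_*=\phi$ and $w_0=d\log(2d)$, for an arbitrary class;*

*(ii) $\phi_*=0$ and $w_0=d+v\log(eA/\sigma)$, if $\mathcal G$ is VC with parameters $(v,A)$.*

*Let $n\ge1$, $\delta\in(0,1)$ and $w=w_0+\log(1/\delta)$. With probability at least $1-\delta$, for all $1\le k\le n$,*

$$\Delta_{n,k}\le\sigma\sqrt{\frac{2\lceil d/2\rceil\log(n/k)}{k}}+C\left\{\frac{\phi_*(k)}k+\sigma\sqrt{\frac wk}+\frac{d\log(n/k)+w}{k}\right\}.$$

*(iii) Instead of (B), suppose that $\mathcal G=\{g\}$ and $E[e^{\lambda\xi_g(X,Y)}\mid X]\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$. Then the same holds with the braces replaced by $\sigma\sqrt{\{d+\log(1/\delta)\}/k}$.*

The leading term is smaller for regular covariates.

**(R)** There are $a,\tau_0>0$ and $\kappa\ge1$ such that, for all $x\in S_X$, we have $P_X(B(x,\tau))\ge a\tau^d$ for $\tau\le\tau_0$, and $P_X(B(x,\tau))\le\kappa a\tau^d$ for all $\tau>0$.

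The density and support assumptions of Portier's Theorem 5 imply (R), with the same $\kappa$.

**Theorem 3.** *Assume (A), (B) and (R). Let $1\le k\le na\tau_0^d/2$, $\delta\in(0,1)$ and $w=d\log(2\kappa d)+\log(1/\delta)$. With probability at least $1-\delta$,*

$$\Delta^X_{n,k}\le\sigma\sqrt{\frac{2\log(n/k)}k}+C\left\{\frac{\phi(k)}k+\sigma\sqrt{\frac wk}+\frac{\log(n/k)+w}k\right\}.$$

For a VC class, $\phi(k)\le C(\sigma\sqrt{kh}+h)$ with $h=d+v\log(eA/\sigma)$; see (10) below.

**Theorem 4.** *For each $d$ there is a law $P_X^*$ on $\mathbb R^d$ with the following properties. In both parts, $Y$ is independent of $X$.*

*(a) If $X\sim P_X^*$, $Y$ is uniform on $\{-1,1\}$ and $\mathcal G=\{y\mapsto y\}$, then for all $1\le k\le n/2$,*

$$E\Delta_{n,k}\ge c\min\Big\{1,\sqrt{d\log(en/k)/k}\Big\}.$$

*(b) Let $\mathcal G$ be bounded by $1$, with $\phi(k)=O(\sqrt k)$ and $\sigma^2=\sup_g\operatorname{Var}g(Y)>0$. Suppose that $k/n\to0$ and $k/\log n\to\infty$. Then, in probability,*

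$$\frac{k\,\Delta_{n,k}^2}{2\sigma^2\log(n/k)}\to\lceil d/2\rceil\quad\text{if }X\sim P_X^*,\qquad\frac{k\,(\Delta^X_{n,k})^2}{2\sigma^2\log(n/k)}\to1\quad\text{under (R)}.$$

### 4.2 Discussion and remarks

**The worst-case rate.** Take the supremum over all $P$ and all classes of indicators of VC dimension at most $v$, where $v\ge1$. For $k\le n/2$,

$$\sup_{P,\mathcal G}E\Delta_{n,k}\asymp\min\left\{1,\sqrt{\frac{d\log(en/k)+v}{k}}\right\},$$

with universal constants. The upper bound follows from Theorem 2(ii) and (T2). The first term of the lower bound is Theorem 4(a). The second is the classical bound for the empirical measure of $k$ uniform draws from $v$ points.

**Sketch of the proof.** Neighbor sets are cut out by halfspaces in $\mathbb R^{d+1}$. Up to small modifications, there are only about $(n/k)^{\lceil d/2\rceil}$ such sets of size $k$. This is a form of the shallow packing lemma (Ezra, 2014; Mustafa, 2016). We prove the dimension-explicit version needed here by combining the sampling arguments of Clarkson and Shor (1989) and Dudley (1978). The modifications are controlled by chaining. The lower bound uses the classical neighborliness of the trigonometric moment curve.

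**The role of the covariates.** For $d\le2$, the constant of the regular case bounds the error for every covariate law. For $d\ge3$, it does not. That constant is the analogue of the one known for kernel estimators (Einmahl and Mason, 2000). The proof of Theorem 4(a) also works for a smooth positive density depending on $n$, so restricting $x$ to the support does not improve Theorem 2.

**Data-driven $k$ and large classes.** Theorem 2 allows $k$ to depend on $x$ and on the data. Part (i) applies to classes that are not Donsker, such as the Lipschitz classes defining Wasserstein distances. For these too, uniformity in $x$ costs an additive term and a constant factor on $\phi(k)/k$.

**What is not settled.** The constant $C$ is not explicit. We do not know whether $d\log(2d)$ can be replaced by $d$ for arbitrary classes. We make no optimality claim for the terms of order $1/k$, which matter only when $k\sigma^2<d\log(n/k)+w$.

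## 5 Proofs of the main results

The lemmas stated in this section are proved in Appendix B.

### 5.1 Proof of Theorem 1

**Lemma 1.** *For $k<n$, the law of $\hat Z_{n,k}$ is the mixture of the laws of $Z_{k,u}$ over $u=U$, where $U\sim\mathrm{Beta}(k+1,n-k)$.*

As $k\to\infty$ and $k/n\to0$, we have $nU/k\to1$ in probability. The residuals have envelope $\bar G(z,y)=G(y)+\mu_z(G^2)^{1/2}$. This envelope inherits the uniform integrability in (2), because $\mu_z(G^2)\le M^2+\mu_z(G^2\mathbf 1_{G>M})$.

Write $\omega_\eta(f)=\sup_{\rho_0(g,h)\le\eta}|f(g)-f(h)|$. By van der Vaart and Wellner (1996, Section 1.5), (a) is equivalent to the conjunction of three properties: finite-dimensional convergence, total boundedness of $(\mathcal G,\rho_0)$, and

$$\lim_{\eta\to0}\limsup P(\omega_\eta(\hat Z_{n,k})>\varepsilon)=0\quad\text{for all }\varepsilon>0.\tag{7}$$

**Step (i): sufficiency.** By (2), (3) and Lindeberg's theorem, the marginals of $Z_{k,u}$ converge to the required ones as $k\to\infty$ and $u\to0$. By (3), $\rho_u-\rho_0\to0$ uniformly, so (4) gives (7) with $Z_{k,u}$ in place of $\hat Z_{n,k}$. Both properties pass to the mixture, since $U\to0$ in probability.

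**Step (ii): from a random radius to a fixed one.** Assume (a). Let $k\to\infty$, $u\to0$ and $n=\lceil2k/(3u)\rceil$, so that $P(u\le U\le2u)\to1$. Fix $\varepsilon>0$ and let $p_0$ be as in (T8). By (7) and Lemma 1, for small $\eta$ there is eventually some $u'\in[u,2u]$ with $P(\omega_\eta(Z_{k,u'})>\varepsilon)\le p_0$. Since $k^{-1}E\max_{i\le k}\bar G^2(X_i,Y_i)\to0$ under $P_{u'}$, (T8) gives

$$E\,\omega_\eta(Z_{k,u'})^2\le C\varepsilon^2+o(1).$$

Generate the $k$ draws from $P_{u'}$ together with their variables $V$. The number $K$ of draws with $V\le u$ is binomial with parameter $u/u'\ge1/2$, and these draws are i.i.d. with law $P_u$. Given the $V$'s, all residuals are independent and centered. By Jensen's inequality, deleting the other draws cannot increase the second moment of $\omega_\eta$.

The function $f(l)=\{l\,E\,\omega_\eta(Z_{l,u})^2\}^{1/2}$ is nondecreasing and subadditive. For large $k$, therefore,

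$$k\,E\,\omega_\eta(Z_{k,u'})^2\ge Ef(K)^2\ge f(\lceil k/3\rceil)^2/2\ge f(k)^2/18.$$

It follows that

$$\lim_{\eta\to0}\ \limsup_{k\to\infty,\,u\to0}E\,\omega_\eta(Z_{k,u})^2=0.\tag{8}$$

**Step (iii): necessity.** Fix $g,h$. Take $u_l\to0$ along which their $\Gamma_{u_l}$-covariance matrix converges, and put $k=l$ and $n=\lceil l/u_l\rceil$. Then $U/u_l\to1$ in probability.

If $u_l'/u_l\to1$, the total variation distance between $P_{u_l'}$ and $P_{u_l}$ tends to zero. By (2), the two covariance matrices have the same limit. Lindeberg's theorem and Lemma 1 show that this limit is the asymptotic covariance of $(\hat Z_{n,k}(g),\hat Z_{n,k}(h))$. Hence $\Gamma_u\to\Gamma_0$ pointwise.

Since $\rho_u(g,h)^2=E\{Z_{k,u}(g)-Z_{k,u}(h)\}^2$, (8) gives

$$\lim_{\eta\to0}\limsup_{u\to0}\sup_{\rho_0(g,h)\le\eta}\rho_u(g,h)=0.$$

Also, $\Gamma_u(g,g)\le P_uG^2$ stays bounded. Approximating by a finite $\rho_0$-net and using the Cauchy–Schwarz inequality yields (3). Then (4) follows from (3) and (8).

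**Step (iv): entropy conditions.** Under (5) or (6), $(\mathcal G,\rho_u)$ is totally bounded for small $u$, and (3) transfers this property to $\rho_0$. It remains to check (4).

Under (5), an $r$-bracket $[\underline g,\overline g]$ yields the $2r$-bracket $[\underline g-\mu_z(\overline g),\,\overline g-\mu_z(\underline g)]$ for the residuals. Apply (T9) to $\{\xi_g-\xi_h:\rho_u(g,h)\le\eta\}$, with radius $2\eta$. For fixed small $\eta$, the truncation level $\alpha$ stays bounded away from zero, so the envelope term vanishes by (2). The entropy term vanishes as $\eta\to0$.

Under (6), let $Q$ be a law on $\mathbb R^d\times S$ and put $Q'=\frac12\{Q_Y+\int\mu_z\,Q_X(dz)\}$. Then

$$\|\xi_g-\xi_h\|_{L_2(Q)}\le2\|g-h\|_{L_2(Q')},\qquad\|G\|_{L_2(Q')}\le\|\bar G\|_{L_2(Q)}.$$

So the residual class satisfies (6) with envelope $\bar G$. Now (T10), applied along any sequence $u_l\to0$, gives (4). ∎

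### 5.2 Proof of Theorem 2

We condition on the covariates throughout.

**Step (i): approximating the neighbor sets.**

**Lemma 2.** *There are points $p_1,\dots,p_n\in\mathbb R^D$ in general position such that every $N_{n,k}(x)$ belongs to*

$$\mathcal H=\big\{\{i:\langle b,p_i\rangle<b_0\}:b\in\mathbb R^D,\ b_0\in\mathbb R\big\}.$$

The family $\mathcal H$ is closed under complements and has VC dimension at most $D+1$.

**Lemma 3.** *Let $s\ge0$ be an integer with $j=ne^{-s}\ge1$. There is a family $\mathcal P_s$ of members of $\mathcal H$, each of size at most $j$, such that*

$$\log|\mathcal P_s|\le ms+Cd\log(s+2),$$

*and every $N\in\mathcal H$ with $|N|\le j$ satisfies $|N\triangle N'|\le j/(s+1)$ for some $N'\in\mathcal P_s$.*

**Step (ii): sums over small sets.** For $I\subset[n]$, put $\mathcal C(I,j)=\{N\cap I:N\in\mathcal H,\ |N\cap I|\le j\}$.

**Lemma 4.** *In cases (i) and (ii), for $1\le j\le n$ and $H=d\log(n/j)+w_0$,*

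$$E\max_{N\in\mathcal C(I,j)}\|\Sigma_N\|_{\mathcal G}\le C\{\phi_*(j)+\sigma\sqrt{jH}+H\}.\tag{9}$$

Applied to the subsample indexed by a single set $N'$ with $|N'|\le j$, this gives

$$E\|\Sigma_{N'}\|_{\mathcal G}\le C\{\phi_*(j)+\sigma\sqrt{jw_0}+w_0\}.\tag{10}$$

**Step (iii): end of the proof.** For each $s$ as in Lemma 3, put $j'=j/(s+1)$ and

$$t_s=\log\{3(s+2)^2|\mathcal P_s|/\delta\}\le ms+Cd\log(s+2)+\log(1/\delta).$$

For each $N'\in\mathcal P_s$, apply (1) with $t=t_s$ to the three families $\{N'\}$, $\mathcal C(N',j')$ and $\mathcal C([n]\setminus N',j')$. If $j'<1$, the last two contain only the empty set. The total failure probability is at most $\delta\sum_{s\ge0}(s+2)^{-2}<\delta$.

We have $d\log(n/j')+w_0+t_s\le C(ds+w)$ and $j'(ds+w)\le Cjw$. By (9) and (10), outside the failure event,

$$\|\Sigma_{N'}\|_{\mathcal G}\le\sigma\sqrt{2|N'|t_s}+R_s,\qquad R_s=C\{\phi_*(j)+\sigma\sqrt{jw}+ds+w\},$$

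and $\|\Sigma_N\|_{\mathcal G}\le R_s$ for every $N$ in the other two families.

Given $k$ and $x$, let $s=\lfloor\log(n/k)\rfloor$, so that $k\le j<ek$. Put $N=N_{n,k}(x)$ and choose $N'$ by Lemma 3. Then

$$\Sigma_N=\Sigma_{N'}+\Sigma_{N\setminus N'}-\Sigma_{N'\setminus N},$$

where $N\setminus N'\in\mathcal C([n]\setminus N',j')$ and $N'\setminus N\in\mathcal C(N',j')$. Since $|N'|\le k\{1+e/(s+1)\}$,

$$|N'|t_s\le k\{ms+Cd\log(s+2)+C\log(1/\delta)\}.$$

Moreover, $d\log(s+2)\le d(1+\sqrt s)\le d+\sqrt{2d}\sqrt{ms}$. Completing the square gives

$$\sqrt{|N'|t_s}\le\sqrt{kms}+C\sqrt{kw}.$$

As $s\le\log(n/k)$ and $\phi_*(j)\le3\phi_*(k)$, cases (i) and (ii) follow.

In case (iii), take $w_0=d$. Chernoff's bound gives $|\Sigma_{N'}|\le\sigma\sqrt{2|N'|(t_s+\log2)}$ with probability at least $1-e^{-t_s}$. The process $N\mapsto\Sigma_N$ has sub-Gaussian increments for the metric $\sigma|N_1\triangle N_2|^{1/2}$. By (T2) and (T3), its maximum over $\mathcal C(I,j')$ is, with the same probability, at most

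$$C\sigma\sqrt{j'\{d\log(en/j')+t_s\}}\le C\sigma\sqrt{jw}.$$

The rest of the argument is unchanged. ∎

### 5.3 Proof of Theorem 3

Let $\tau=\{2k/(na)\}^{1/d}\le\tau_0$, and let $x_1,\dots,x_M$ be a maximal subset of $S_X$ with mutual distances greater than $\tau/d$. The balls $B(x_l,\tau/(2d))$ are disjoint, so $M\le(2d)^dn/(2k)$. Thus

$$t:=\log(3M/\delta)\le\log(n/k)+2w.$$

If $k<4t$, the claim follows from $\Delta^X_{n,k}\le2$. So assume $k\ge4t$.

The expected number of covariates is at least $2k$ in $B(x_l,\tau)$, and at most $2e^2\kappa k$ in $B_l=B(x_l,(1+2/d)\tau)$. By Chernoff's bounds, with probability at least $1-2\delta/3$, every $B(x_l,\tau)$ contains at least $k$ covariates and every $B_l$ contains at most $30\kappa k$.

On this event, let $x\in S_X$ and choose $l$ with $\|x-x_l\|\le\tau/d$. The $k$ nearest neighbors of $x$ lie within $(1+1/d)\tau$ of $x$, hence in $B_l$.

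Condition on the covariates, and apply Lemmas 2 and 4 (case (i), $j=k$) to the subsample in $B_l$. Here $H\le d\log(30\kappa)+d\log(2d)\le Cw$. By (1), with probability at least $1-e^{-t}$, all these neighbor sets satisfy

$$\|\Sigma_N\|_{\mathcal G}\le\sigma\sqrt{2kt}+8t+C\{\phi(k)+\sigma\sqrt{kw}+w\}.$$

A union bound over $l$ concludes the proof. ∎

### 5.4 Proof of Theorem 4

**Lemma 5.** *There is a continuous curve $\chi:[1,2]\to\mathbb R^d$ with the following property. Let $\theta_1<\dots<\theta_n$ lie in $[1,2]$, and let $N$ be a nonempty union of at most $m$ intervals of $[n]$. Then there is $x\in\mathbb R^d$ that is strictly closer to each $\chi(\theta_i)$, $i\in N$, than to each $\chi(\theta_i)$, $i\notin N$.*

Let $P_X^*$ be the law of $\chi(\Theta)$, with $\Theta$ uniform on $[1,2]$. Order the sample by $\Theta$; the responses remain i.i.d.

Put $r=\min(m,k)$ and $q=\lfloor n/k\rfloor\ge2$. Write $k=k_1+\dots+k_r$ with each $k_l\in\{\lfloor k/r\rfloor,\lceil k/r\rceil\}$. Choose disjoint intervals $I_{l,i}\subset[n]$, for $l\le r$ and $i\le q$, with $|I_{l,i}|=k_l$. This is possible because $qk\le n$. By Lemma 5, the union of one interval for each $l$ is a $k$-NN set. Hence, for any $g\in\mathcal G$,

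$$k\Delta_{n,k}\ge\sum_{l=1}^r\max_{i\le q}\Sigma_{I_{l,i}}(g).\tag{11}$$

**Part (a).** By (T7) and $k_l\ge k/(2r)$, the right side of (11) has expectation at least $c\min\{k,\sqrt{kr\log q}\}$. This is at least $c\min\{k,\sqrt{kd\log(en/k)}\}$, whether $r=m$ or $r=k$.

The separations in Lemma 5 are strict. For fixed $n$, (11) therefore persists with probability close to one when a small enough Gaussian noise is added to $X$. This justifies the remark on smooth densities in Section 4.2.

**Part (b).** The upper bounds follow from Theorems 2(i) and 3 with $\delta=1/\log(n/k)$.

For the lower bounds, fix $\varepsilon\in(0,1)$ and $g$ with variance $\sigma_g^2>0$. Suppose that $q\to\infty$ and $\log q=o(h)$. By Cramér's moderate deviation theorem, a sum of $h$ i.i.d. residuals exceeds $(1-\varepsilon)\sigma_g\sqrt{2h\log q}$ with probability $q^{-(1-\varepsilon)^2+o(1)}$. The maximum of $q$ independent such sums thus exceeds this level with probability tending to one.

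In (11) we have $r=m$ eventually, and $k_l\sim k/m$. So, with probability tending to one,

$$k\Delta_{n,k}\ge(1-\varepsilon-o(1))\,\sigma_g\sqrt{2mk\log(n/k)}.$$

Under (R), the proof of Theorem 3 shows that all $k$-NN radii on $S_X$ are at most $2\tau$ with probability tending to one. Take a maximal subset of $S_X$ with mutual distances greater than $4\tau$. By (R), it has at least $n/(2\cdot4^d\kappa k)$ points, and their neighbor sets are disjoint. The same argument with $h=k$ gives

$$k\Delta^X_{n,k}\ge(1-\varepsilon-o(1))\,\sigma_g\sqrt{2k\log(n/k)}.$$

Finally, let $\varepsilon\to0$ and $\sigma_g\to\sigma$. ∎

## Appendix A: Auxiliary results

Below, $\zeta_i$ are independent uniform signs. We also use the standard symmetrization, contraction and Sudakov–Fernique inequalities.

**(T1)** (Klein and Rio, 2005.) Let $Z$ be a countable supremum of sums of independent centered variables bounded by $1$. Suppose that each sum has variance at most $\nu$. Then

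$$P(Z\ge EZ+y)\le\exp\{-y^2/(2\nu+4EZ+3y)\}.$$

Rescaling by $2$ gives (1).

**(T2)** (Haussler, 1995.) A family of sets of VC dimension at most $\nu$, with $\nu\ge1$, has $L_2(Q)$ covering numbers at most $(C/r)^{C\nu}$, for all $Q$ and $0<r\le1$.

**(T3)** (Dudley's bound; see Talagrand, 2014, Chapter 2.) Let a process have sub-Gaussian increments and vanish at a point within distance $R$ of all others. Suppose that $\log\mathcal N(rR)\le H\log(e/r)$ for $0<r\le1$, with $H\ge1$. Then its absolute supremum has mean at most $CR\sqrt H$, and is at most $CR\sqrt{H+t}$ with probability at least $1-e^{-t}$.

**(T4)** (A consequence of the upper bound theorem of McMullen, 1970.) A $D$-dimensional polytope with at most $r$ vertices has at most $2\binom r{\lfloor D/2\rfloor}$ facets.

**(T5)** (Container lemma; Braverman et al., 2019.) For a finite set $E\subset\mathbb R^D$, $D\ge2$, and $0<\varepsilon\le1$, there is a family of at most $(D/\varepsilon)^{CD}$ subsets of $E$ with the following property. Every halfspace trace on $E$ is contained in a member that has at most $\varepsilon|E|$ additional points.

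**(T6)** (Bednorz and Latała, 2014, Theorem 1.1.) Let $T$ be a bounded subset of a Euclidean space, and let $\beta=E\sup_{t\in T}\sum\zeta_it_i$. Then $T\subset T_1+T_2$, where $\sup_{T_1}\|t\|_1\le C\beta$ and $T_2$ has Gaussian width at most $C\beta$.

We also use the majorizing measure theorem (Talagrand, 2014, Chapter 2). If $T'$ has Gaussian width $\gamma$, there are maps $\pi_l:T'\to T'$, $l\ge0$, with at most $2^{2^l}$ values, such that $\sum_l2^{l/2}\|u-\pi_lu\|\le C\gamma$ for all $u\in T'$.

**(T7)** (A case of Talagrand's minoration; see Bednorz and Latała, 2014, Section 2.) The maximum of $q\ge2$ independent sums of $h$ signs has mean at least $c\min\{h,\sqrt{h\log q}\}$.

**(T8)** (Hoffmann-Jørgensen's inequality, after symmetrization; van der Vaart and Wellner, 1996, Proposition A.1.5.) There is a universal $p_0>0$ such that, for independent centered processes $\xi_i$ and a countable supremum seminorm, $P(\|\sum\xi_i\|>\varepsilon)\le p_0$ implies

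$$E\Big\|\sum\xi_i\Big\|^2\le C\big(\varepsilon^2+E\max_i\|\xi_i\|^2\big).$$

**(T9)** (van der Vaart, 1998, Lemma 19.34.) Let $\mathcal F$ have envelope $\bar F$ and $L_2(Q)$ norms below $\eta$. Put $L(r)=1\vee\log\mathcal N_{[\,]}(\mathcal F,L_2(Q),r)$ and $\alpha=\eta/\sqrt{L(\eta)}$. The expected absolute supremum of the empirical process of $k$ draws from $Q$ is at most

$$C\int_0^\eta\sqrt{L(r)}\,dr+C\sqrt k\,Q\big(\bar F\mathbf 1_{\bar F>\alpha\sqrt k}\big).$$

**(T10)** (van der Vaart and Wellner, 1996, Theorems 2.8.2 and 2.8.3.) Suppose that a countable class satisfies (6), and that its squared envelope is uniformly integrable over a family of laws. Then its empirical process is asymptotically equicontinuous for the standard deviation semimetric, uniformly over the family.

## Appendix B: Proofs of the lemmas

### B.1 Proof of Lemma 1

Attach an independent $W_i$, and hence a $V_i$, to each observation. Given the distances to $x$ and the $W_i$, the observations are independent, with laws that depend only on their distances. Breaking ties by index or by $W_i$ selects the same multiset of distances. So we may select the $k$ smallest $V_i$ without changing the law of the process.

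Fix $I$ with $|I|=k$. Condition on the observations outside $I$ and on the event $\max_{i\in I}V_i<u$, where $u=\min_{i\notin I}V_i$. The observations in $I$ are then i.i.d. with law $P_u$. Finally, the $(k+1)$-th uniform order statistic has law $\mathrm{Beta}(k+1,n-k)$. ∎

### B.2 Proof of Lemma 2

There are finitely many sets $N=N_{n,k}(x)$; choose one query $x$ for each. For small $\eta>0$, in every case the values $\|X_i-x\|^2+\eta i$ are strictly smaller on $N$ than off $N$. These values are an affine function of $p_i=(X_i,\|X_i\|^2+\eta i)$. The finitely many strict inequalities survive a small perturbation of the $p_i$ into general position. ∎

### B.3 Proof of Lemma 3

**Counting small traces.** We first show that, on $r$ points in general position, the number of halfspace traces of size at most $l$ is at most

$$C^D(1+r/D)^m(1+l/D)^{D-m}.\tag{12}$$

This is clear for $r\le D$, so let $r>D$. The affine functions that are nonpositive on a trace and nonnegative off it form a nonzero pointed polyhedral cone. An extreme ray gives an oriented hyperplane through exactly $D$ points. The trace consists of the points strictly below this hyperplane, together with some of those $D$ points. So there are at most $2^DK$ traces, where $K$ counts such hyperplanes with at most $l$ points strictly below.

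Keep each point independently with probability $p=D/(D+l)$. For each of the $K$ hyperplanes, the probability that its $D$ points are kept and no point below it is kept is at least $p^D(1-p)^l\ge p^De^{-D}$. If $r'$ points are kept, (T4) shows that at most $2\binom{r'}m$ hyperplanes have this property. This also holds when $r'\le D$. Taking expectations,

$$Kp^De^{-D}\le2\binom rmp^m.$$

Since $m\ge D/3$, we have $\binom rm\le(3er/D)^m$, and (12) follows.

**Packing.** Let $\mathcal P_s$ be a maximal family of members of $\mathcal H$ of size at most $j$ whose pairwise symmetric differences exceed $j'=j/(s+1)$. It has the required approximation property. Put $M=|\mathcal P_s|$, $y=D^{-1}\log(8M)$ and $q=\min(1,Dy/j')$. Form $R\subset[n]$ by keeping each index independently with probability $q$.

Fix $N\in\mathcal P_s$. The probability that another member has the same trace on $R$ is at most $M(1-q)^{j'}\le1/8$. Each of the events $|N\cap R|>4qj$ and $|R|>4qn$ has probability at most $1/4$.

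Hence some $R$ with $|R|\le4qn$ carries at least $3M/8$ distinct traces of size at most $4qj$. By (12),

$$Dy\le CD+ms+D\log\{1+4y(s+1)\}.$$

Since $\log\{1+4y(s+1)\}\le y/2+C+\log(s+1)$, we get $y\le C(s+1)$. Substituting back gives $\log M\le ms+CD\log(s+2)$. ∎

### B.4 Proof of Lemma 4

Write $\mathcal C=\mathcal C(I,j)$. Let $Y_i'$ be conditionally independent copies of the $Y_i$, and put $t_i(g)=g(Y_i)-g(Y_i')$. Then $|t_i(g)|\le2$ and $Et_i(g)^2\le2\sigma^2$. By symmetrization, the left side of (9) is at most

$$\mathcal R=E\sup_{N\in\mathcal C,\,g}\Big|\sum_{i\in N}\zeta_it_i(g)\Big|.$$

For any family of sets of size at most $j$, with $\mathcal R$ defined accordingly, symmetrization and contraction give

$$E\sup_{N,g}\sum_{i\in N}t_i(g)^2\le2j\sigma^2+C\mathcal R.\tag{13}$$

**Case (ii).** We follow the self-bounding scheme of Giné and Guillou (2001), with a localized covering. Condition on the responses and their copies, and put

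$$\hat\rho^2=j\sigma^2+\sup_{N\in\mathcal C,\,g}\sum_{i\in N}t_i(g)^2+\frac jn\sup_g\sum_{i\le n}t_i(g)^2.$$

We cover the vectors $(t_i(g)\mathbf 1_N(i))_{i\le n}$ at Euclidean radius $r\hat\rho$, for $0<r\le1$, with centers of the same form. Note that $\hat\rho\ge\sigma\sqrt j$. For $J\subset[n]$, the distance between $t(g)\mathbf 1_J$ and $t(h)\mathbf 1_J$ is at most $2\sqrt{|J|}\,\|g-h\|_{L_2(Q)}$, where $Q$ is the empirical law of the $Y_i,Y_i'$, $i\in J$.

Suppose that $v\ge D$. First cover the vectors $\mathbf 1_N$ at radius $r\hat\rho/4$. Then, for each center $N'$, cover the vectors $t(g)\mathbf 1_{N'}$ at radius $r\hat\rho/2$. By (T2), the logarithm of the number of centers is at most

$$CD\log\frac{C\sqrt{n/j}}{r\sigma}+v\log\frac{CA}{r\sigma}\le CH\log(e/r).$$

Suppose that $v<D$. First cover the full vectors $t(g)$ at radius $r\hat\rho/2$. Then, for each center $t(g')$, cover the vectors $t(g')\mathbf 1_N$ at radius $r\hat\rho/2$, using (T2) with weights proportional to $t_i(g')^2$. Since $\|t(g')\|\le\hat\rho\sqrt{n/j}$, the logarithm of the number of centers is at most

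$$v\log\frac{CA\sqrt{n/j}}{r\sigma}+CD\log\frac{C\sqrt{n/j}}r\le CH\log(e/r).$$

In both cases, (T3) gives $\mathcal R\le C(H\,E\hat\rho^2)^{1/2}$.

Apply this first to the one-set family $\{[n]\}$, with $j=n$ and $H=w_0$, and call the corresponding quantity $\mathcal R_0$. The last two terms of $\hat\rho^2$ then coincide, so (13) gives $\mathcal R_0^2\le Cw_0(n\sigma^2+\mathcal R_0)$. Hence $\mathcal R_0\le C(n\sigma^2+w_0)$.

For general $j$, it follows from (13) that the last term of $\hat\rho^2$ has mean at most $C(j\sigma^2+H)$. Using (13) once more,

$$\mathcal R^2\le CH(j\sigma^2+H+\mathcal R),$$

which gives (9).

**Case (i).** We first prove an additive form of the maximal inequality for VC classes of Bednorz and Latała (2014), based on their decomposition. For $J\subset[n]$ and $b\in\mathbb R^J$, define the random seminorm

$$\Lambda(b)=\max_{N\in\mathcal H}\Big|\sum_{i\in N\cap J}\zeta_ib_i\Big|.$$

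Let $T\subset\mathbb R^J$ be bounded and symmetric. Put $\beta=E\sup_T\sum\zeta_it_i$ and $R=\sup_T\|t\|$. We claim that

$$E\sup_{t\in T}\Lambda(t)\le C(\beta+\sqrt D\,R).\tag{14}$$

Decompose $t=t^1+t^2$ by (T6). Let $\Pi$ be the Euclidean projection onto a centered $\ell_1$ ball of radius $C\beta$ that contains $T_1$, and set $u(t)=t^2-\Pi t^2$. As $-t^1$ lies in this ball,

$$\|u(t)\|\le\|t\|\le R,\qquad\Lambda(t-u(t))\le\|t-u(t)\|_1\le C\beta.$$

The map $\mathrm{Id}-\Pi$ is a contraction. By the Sudakov–Fernique inequality, $T'=u(T)$ has Gaussian width at most $C\beta$. Take the maps $\pi_l$ of (T6) for $T'$, and let $l_0$ be the least integer with $2^{l_0}\ge D$.

For a fixed $b$, (T2) with weights proportional to $b_i^2$ and (T3) give $\Lambda(b)\le C\|b\|\sqrt{D+z}$ with probability at least $1-e^{-z}$. Apply this with $z=y^22^l$, where $y\ge2$, to the vectors $\pi_{l_0}u$ for $l=l_0$ and to the vectors $\pi_lu-\pi_{l-1}u$ for $l>l_0$. There are at most $2^{2^{l+1}}$ vectors at level $l$. A union bound and telescoping give

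$$\sup_{T'}\Lambda\le Cy(\sqrt D\,R+\beta)$$

with probability at least $1-Ce^{-y^2}$. Integrating proves (14).

Now apply (T5) to $\{p_i:i\in I\}$ with $\varepsilon=j/n$. This gives at most $e^{CH}$ sets $J\subset I$, each of size at most $2j$, such that every member of $\mathcal C$ lies in one of them.

For each $J$, use (14) with $T=\{\pm(t_i(g))_{i\in J}:g\in\mathcal G\}$. We have $E\beta\le2\phi(2j)\le C\phi(j)$, and (13) gives $ER^2\le C\{j\sigma^2+\phi(j)\}$. Therefore

$$E\max_{N\in\mathcal C,\,N\subset J}\|\Sigma_N\|_{\mathcal G}\le C\{\phi(j)+\sigma\sqrt{jD}+D\}.$$

Apply (1) to each of these subfamilies, take a union bound over $J$, and integrate the tail. This gives (9). ∎

### B.5 Proof of Lemma 5

Let

$$\gamma(\theta)=(\cos\theta,\sin\theta,\dots,\cos m\theta,\sin m\theta),\qquad\chi(\theta)=\frac{\gamma(\theta)-\gamma(0)}{\|\gamma(\theta)-\gamma(0)\|^2}.$$

Since $\|\gamma\|$ is constant, $\chi$ lies in the hyperplane $L=\{z:\langle z,\gamma(0)\rangle=-1/2\}$. This hyperplane has dimension $2m-1\le d$, so we may embed it isometrically in $\mathbb R^d$.

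Choose $0<\alpha_1<\beta_1<\dots<\alpha_r<\beta_r<2\pi$, with $r\le m$ and all different from the $\theta_i$, so that $i\in N$ exactly when $\theta_i\in\bigcup_l(\alpha_l,\beta_l)$. The function

$$p(\theta)=-\prod_{l=1}^r\sin\frac{\theta-\alpha_l}2\,\sin\frac{\theta-\beta_l}2$$

is a trigonometric polynomial of degree at most $m$. It is positive at $\theta_i$ for $i\in N$, negative at the other $\theta_i$, and negative at $0$. Hence, for some $b\in\mathbb R^{2m}$,

$$p(\theta)/|p(0)|=2\langle b,\gamma(\theta)-\gamma(0)\rangle-1.$$

Multiplying by $\|\chi(\theta)\|^2$ shows that $p(\theta)$ has the sign of $\|b\|^2-\|\chi(\theta)-b\|^2$. The orthogonal projection of $b$ onto $L$ is the required point $x$. ∎
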